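\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\vG}{\bm{\mathcal{G}}}
\newcommand{\tk}{T_K}
\newcommand{\ts}{\tau_s}

\begin{document}

\title{Spin-orbit Scattering and the Orbital Zeeman Field of a Screened Kondo Impurity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a metal with spin-orbit scattering, an orbital magnetic field acts on a Kondo impurity as a random Zeeman field. This field is calculated for a weakly disordered host to all orders in the hybridization and the on-site repulsion. It is found that the impurity parameters cancel at energies below the Kondo temperature. The field is then minus the local spin density of the host divided by its Pauli susceptibility, and exceeds the lowest-order value by a large Kondo logarithm. Its variance is parameter-free in an Aharonov-Bohm ring, and grows as $\ln(\tk/T)$ with a universal coefficient in a film. The previously predicted high-field laws are corrected, and the orbital field that destroys the screening is determined.
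\end{abstract}

\maketitle

A magnetic impurity in a metal is screened below the Kondo temperature $\tk$, unless its two spin states are split by more than about $\tk$ \cite{hewson}. Spin-orbit scattering in the host leaves the screening intact, as Bergmann observed \cite{bergmann}. Meir and Wingreen \cite{mw} traced this to time-reversal symmetry, and showed that an orbital magnetic field $B$ removes the protection and produces an effective Zeeman splitting $\Delta$. They obtained the mean square of $\Delta$ to lowest order in the hybridization. At that order the impurity is a free spin, so the calculation does not contain the screening itself.

Several related problems have been studied since. Schwab and Eckern \cite{schwab} calculated the spin-density fluctuations of a diffusive ring with spin-orbit scattering, and coupled them perturbatively to impurity spins. Smolyarenko and Wingreen \cite{sw} considered the splitting caused by frozen spins, including its renormalization by higher orders in the exchange. Scaling and the numerical renormalization group have been applied to the effective field in clean spin-orbit interferometers \cite{interferometer} and in dots with spin-polarized electrodes \cite{ferro}. To our knowledge, the orbital Zeeman field in a diffusive metal has not been obtained in the strong-coupling regime.

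In this Letter we calculate that field to all orders in the coupling of the impurity. We show that the impurity enters through a single function of frequency, whose low-frequency value is fixed by the Friedel sum rule and has unit modulus for every interaction strength. The general result is Eq.~(\ref{main}). It leads to the universal laws (\ref{ring}) for a ring and (\ref{film}) for a film. It also shows that $\Delta$ grows at high fields as $B^{1/2}$ in two dimensions and $B^{3/4}$ in three, rather than as the $\sqrt{\ln B}$ and $B^{1/4}$ proposed in Ref.~\cite{mw}.

We set $\hbar=k_B=c=1$ and consider the Anderson Hamiltonian
\begin{equation}
{\cal H}=\epsilon_0(n_\uparrow+n_\downarrow)+Un_\uparrow n_\downarrow-{\bf b}\cdot{\bf S}
+V\sum_\sigma\,[c^\dagger_\sigma(0)d_\sigma+{\rm H.c.}]+{\cal H}_{\rm el}\ .
\label{H}
\end{equation}
Here $n_\sigma=d^\dagger_\sigma d_\sigma$, ${\bf S}=d^\dagger\bm\sigma d/2$, and $\bf b$ is a Zeeman field on the impurity. As in Ref.~\cite{mw}, ${\cal H}_{\rm el}$ describes noninteracting electrons with elastic scattering, spin-orbit scattering and a vector potential. The band is wide, with density of states $\nu$ per spin, and $\Gamma_0=\pi\nu V^2$. The repulsion $U\ge0$ is arbitrary.

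The host can be integrated out exactly. It enters the impurity action only through $V^2\hat\cG(i\omega_n)$, where $\omega_n=(2n+1)\pi T$ and $\hat\cG=\cG_0+\vG\cdot\bm\sigma$ is the propagator of ${\cal H}_{\rm el}$ from the impurity site to itself. Time reversal gives $\hat\cG(B)=\sigma_y\hat\cG^{\,\rm T}(-B)\sigma_y$, that is,
\begin{equation}
\cG_0(-B)=\cG_0(B)\ ,\qquad \vG(-B)=-\vG(B)\ .
\label{tr}
\end{equation}
At $B=0$ the action is therefore invariant under spin rotations, which is the protection found in Ref.~\cite{mw}. At finite field $\vG$ is a small interference correction. We expand in $\vG$, and not in $V$ or $U$.

Let $\hat G(i\omega_n;{\bf b})$ be the full impurity Green function of the model with $\vG=0$, and let $\chi=\partial\langle S_z\rangle/\partial b_z$ be the zero-field susceptibility of that model. To first order in $\vG$ the thermodynamic potential changes by
\begin{equation}
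\delta\Omega=V^2T\sum_n{\rm tr}\,[\vG(i\omega_n)\cdot\bm\sigma\ \hat G(i\omega_n;{\bf b})]\ .
\label{omega}
\end{equation}
By spin-rotation invariance, the part of $\hat G$ linear in $\bf b$ is $(\partial G_\uparrow/\partial b_z)\,{\bf b}\cdot\bm\sigma$. The spin induced at ${\bf b}=0$ is $\langle{\bf S}\rangle=-\partial\,\delta\Omega/\partial{\bf b}$. We define the effective field $\bf h$ as the Zeeman field that would induce the same spin, $\langle{\bf S}\rangle=\chi{\bf h}$, and set $\Delta=|{\bf h}|$. Then
\begin{equation}
{\bf h}=-\frac{2T}{\nu}\sum_n\kappa(\omega_n)\,\vG(i\omega_n)\ ,\qquad
\kappa(\omega_n)=\frac{\Gamma_0}{\pi\chi}\,
\frac{\partial G_\uparrow(i\omega_n)}{\partial b_z}\bigg|_{{\bf b}=0}\ .
\label{h}
\end{equation}
Both $\kappa$ and $\vG$ go into their complex conjugates under $\omega_n\to-\omega_n$. In view of (\ref{tr}), Eq.~(\ref{h}) gives the term linear in $B$ exactly, in every sample and at every temperature. For weak disorder it holds beyond linear order in $B$, and $\kappa$ can be evaluated in the clean model, where $V^2\cG_0=-i\Gamma_0\,{\rm sgn}\,\omega_n$.

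We now find $\kappa$ at low frequencies. The ground state of the clean model is a Fermi liquid, and its phase shifts obey the Friedel sum rule separately for each spin \cite{fl,hewson}. For $\bf b$ along $z$ and small $\omega_n>0$, these results state that
\begin{equation}
G_\sigma^{-1}(i\omega_n)=\frac{i\omega_n}{z_\sigma}-\Gamma_0\cot\delta_\sigma+i\Gamma_0+O(\omega_n^2,T^2)\ ,
\qquad \delta_\sigma=\pi\langle n_\sigma\rangle\ ,
\label{flform}
\end{equation}
where $z_\sigma$ is the quasiparticle weight and the coefficients are smooth in $b_z$. At the Fermi level $G_\uparrow=-(e^{2i\delta_\uparrow}-1)/2i\Gamma_0$, so that
$\partial G_\uparrow/\partial b_z=-(e^{2i\delta_\uparrow}/\Gamma_0)\,\partial\delta_\uparrow/\partial b_z$.
The total charge is even in $b_z$, and hence $\partial\delta_\uparrow/\partial b_z=\pi\chi$ at zero field. The susceptibility and the hybridization both cancel in (\ref{h}), leaving
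\begin{equation}
\kappa(\omega_n)=-e^{2i\delta}\,[1+O(\omega_n/\tk)]\ ,\qquad 0<\omega_n\ll\tk\ ,
\label{low}
\end{equation}
where $\delta$ is the zero-field phase shift. Thus $|\kappa|\to1$ for all $U$, $\epsilon_0$ and $V\ne0$. In the Kondo regime we take $\tk=1/[4\chi(T=0)]$. Elsewhere $\tk$ stands for the Fermi-liquid energy scale.

At particle-hole symmetry the first correction is also explicit. There $\delta=\pi/2$ and $z_\sigma$ is even in $b_z$, so (\ref{flform}) gives $\kappa\simeq1-2\omega_n/z\Gamma_0$. In the Kondo limit $z\Gamma_0=4\tk/\pi$ \cite{hewson}, and $\kappa\simeq1-\pi\omega_n/2\tk$.

The result has a simple interpretation. The spin density of the host at the impurity site, in the absence of the impurity, is ${\bf s}=T\sum_n\vG(i\omega_n)$. Suppose that this sum comes from frequencies well below $\tk$, and that $\delta=\pi/2$. Then, sample by sample,
\begin{equation}
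{\bf h}=-{\bf s}/\chi_P\ ,
\label{pauli}
\end{equation}
where $\chi_P=\nu/2$ is the Pauli susceptibility. A free spin with exchange coupling $J$ would feel the field $-J{\bf s}$. A screened spin that acquires a polarization $\langle S_z\rangle$ must shift its two phase shifts by $\pm\pi\langle S_z\rangle$. At resonance this changes the scattering amplitudes by $\pm\langle S_z\rangle/\nu$, just as an exchange $J=2/\nu$ would in first order. The bare coupling is $\nu J\simeq1/\ln(W/\tk)$, with $W$ the cutoff of the exchange model. The lowest order therefore underestimates the field (\ref{pauli}) by a factor $2\ln(W/\tk)$.

At high frequencies $\kappa$ follows from poor man's scaling \cite{anderson}. Take the Kondo regime with $\tk\ll\omega_n\ll W$, and reduce the cutoff to a few times $\omega_n$. This leaves the scattering matrix $V^2\hat G(i\omega_n)$ unchanged and replaces $J$ by the running coupling $J(\omega_n)$. The spin-dependent part of the scattering matrix is then $\frac12J(\omega_n)\langle{\bf S}\rangle\cdot\bm\sigma$, with all infrared logarithms contained in the exact $\langle{\bf S}\rangle=\chi{\bf b}$. Again $\chi$ cancels, and to leading logarithmic accuracy
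\begin{equation}
\kappa(\omega_n)\simeq\frac{\nu J(\omega_n)}{2}=\frac{1}{2\ln(\omega_n/\tk)}\ ,\qquad \tk\ll\omega_n\ll W\ .
\label{high}
\end{equation}
The correlator $\partial G_\uparrow/\partial b_z$ also governs the Knight shift around a Kondo impurity, which Barzykin and Affleck \cite{ba} analyzed at short and long distances. Equation (\ref{high}) is the counterpart of their short-distance factorization.

Two solvable cases provide checks. For $U=0$ one finds directly $\kappa=-(\epsilon_0^2+\Gamma_0^2)/(i\omega_n-\epsilon_0+i\Gamma_0)^2$, in agreement with (\ref{low}). For $U=\infty$, $V\to0$ and $-\epsilon_0\gg T$, one has $G_\uparrow=(1-\langle n_\downarrow\rangle)/(i\omega_n-\epsilon_0)$, so $\kappa=\nu V^2/(i\omega_n-\epsilon_0)$. The frequency sum in (\ref{h}) then gives ${\bf h}=2V^2\int d\epsilon\,\bm\rho(\epsilon)[1-f(\epsilon)]/(\epsilon-\epsilon_0)$, where $\bm\rho$ is the spectral density of $\vG$ and $f$ is the Fermi function. This is the splitting of Ref.~\cite{mw}.

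We turn to the average over disorder, denoted by a bar. Let $D$ be the diffusion constant, $\tau$ the elastic time, and $\ts=3\tau_{\rm SO}/4$ the spin relaxation time. The field sets the energy $E_B=4eDB$, and we assume $T,E_B,1/\ts\ll1/\tau$. The averaged propagator is short ranged, so any mean value of $\bf h$ only corrects the bare gyromagnetic factor and is included in $\bf b$. For $\omega_n,\omega_{n'}>0$ the fluctuations are given by the standard diffuson and cooperon ladders \cite{am,hln}:
\begin{equation}
\overline{\delta\cG_{\alpha\beta}(i\omega_n)\,\delta\cG^*_{\alpha'\beta'}(i\omega_{n'})}
=2\pi\nu\int_0^\infty\! dt\,e^{-(\omega_n+\omega_{n'})t}
\Big[P_0(t)\,\overline{R_{\alpha\beta}R^*_{\alpha'\beta'}}
+P_B(t)\,\overline{R_{\alpha\beta}R_{\beta'\alpha'}}\Big].
\label{ladder}
\end{equation}
Here $P_B(t)=\langle0|\exp[-Dt(-i\nabla-2e{\bf A})^2]|0\rangle$, and $R=R_0+i{\bf R}\cdot\bm\sigma$ is the spin rotation along a path of duration $t$, with $R_0^2+{\bf R}^2=1$. The first term pairs a path with itself. The second pairs it with its reverse, whose rotation is $R^\dagger$.

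Projecting onto $\cG_a=\frac12{\rm tr}\,\sigma_a\hat\cG$ turns the two spin factors into $\overline{R_aR_b}$ and $-\overline{R_aR_b}$. The trace of the rotation acting on a spin vector is $4R_0^2-1$, and its average is $3e^{-t/\ts}$. Isotropy then gives $\overline{R_aR_b}=\delta_{ab}(1-e^{-t/\ts})/4$, and
\begin{equation}
\overline{\cG_a(i\omega_n)\,\cG_b^*(i\omega_{n'})}
=\delta_{ab}\,\frac{\pi\nu}{2}\int_0^\infty\! dt\,e^{-(\omega_n+\omega_{n'})t}\,
(1-e^{-t/\ts})\,[P_0(t)-P_B(t)]\ .
\label{cov}
\end{equation}
In a uniform field this is the correlator of Ref.~\cite{mw} in the time domain. Products without the complex conjugation have no diffusion pole. We drop them together with the paths shorter than $\tau$, which enclose little flux and hardly rotate the spin.

Now write (\ref{h}) as ${\bf h}=-(4T/\nu)\,{\rm Re}\sum_{n\ge0}\kappa\,\vG$, and use $\overline{({\rm Re}X)^2}=\overline{|X|^2}/2$ with (\ref{cov}). The two frequency sums factorize under the time integral. Summing over the three components of $\bf h$, we obtain
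\begin{equation}
\overline{\Delta^2}=\frac{3}{\pi\nu}\int_0^\infty\! dt\,
\left(\frac{\pi T}{\sinh\pi Tt}\right)^{2}|k(t)|^2\,(1-e^{-t/\ts})\,[P_0(t)-P_B(t)]\ ,
\label{main}
\end{equation}
where
\begin{equation}
k(t)=2\sinh(\pi Tt)\sum_{n\ge0}\kappa(\omega_n)\,e^{-\omega_nt}\ .
\label{k}
\end{equation}
The weights in (\ref{k}) are positive, sum to one, and have mean frequency $\omega_t=\pi T\coth\pi Tt$. Equations (\ref{low}) and (\ref{high}) therefore give
\begin{equation}
|k(t)|=1+O(\omega_t/\tk)\quad(\omega_t\ll\tk)\ ,\qquad
|k(t)|\simeq\frac{1}{2\ln(\omega_t/\tk)}\quad(\omega_t\gg\tk)\ .
\label{klimits}
\end{equation}
The lowest-order theory corresponds to the constant $k=\nu V^2/|\epsilon_0|$. Only $P_B/\nu$ enters (\ref{main}), so from here on both are taken per unit length in a wire and per unit area in a film.

Equation (\ref{main}) is the leading term at weak disorder, for fixed impurity parameters. The omitted terms contain further powers of the fluctuations of $\hat\cG$, whose relative variance is of order $1/g$, where $g$ is the conductance in units of $e^2/h$. In particular the sample-to-sample spread of $\tk$ must be small, which in two dimensions requires $g\gg\ln^3(1/\tk\tau)$ \cite{km}. The $p$th cumulant of the local propagator is of order $g^{1-p}$, up to logarithms \cite{akl}. To the same accuracy $\bf h$ is thus an isotropic Gaussian vector, and $\Delta$ has a Maxwell distribution whose width is fixed by (\ref{main}). Dephasing would multiply the integrand by $e^{-t/\tau_\phi}$. For $T\tau_\phi\gg1$ this is immaterial, because the thermal factor cuts off the integral first.

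The simplest application is a thin ring of circumference $L$ threaded by a flux $\Phi$. Summing over winding numbers, with $\Phi_0=h/e$,
\begin{equation}
P_0(t)-P_B(t)=\frac{4}{\sqrt{4\pi Dt}}\sum_{j\ge1}e^{-j^2L^2/4Dt}\,\sin^2\frac{2\pi j\Phi}{\Phi_0}\ .
\end{equation}
Times much shorter than $1/E_c$, where $E_c=D/L^2$, are exponentially suppressed. Let $T\ll E_c\ll\tk,1/\ts$, with $T$ well above the level spacing. Then the thermal factor in (\ref{main}) is $1/t^2$ and the next two factors equal one. Using $\int_0^\infty dt\,t^{-5/2}e^{-x/t}=\frac12\sqrt\pi\,x^{-3/2}$ and $g=4\pi\nu D/L$, we find
\begin{equation}
\overline{\Delta^2}=\frac{96\,E_c^2}{g}\sum_{j\ge1}\frac{1}{j^3}\sin^2\frac{2\pi j\Phi}{\Phi_0}\ .
\label{ring}
\end{equation}
None of $U$, $\epsilon_0$, $V$ or $\tau_{\rm SO}$ appears \cite{note}. In the symmetric Kondo limit $|k|^2\simeq1-\pi/\tk t$, so the first correction in $E_c/\tk$ multiplies the $j$th term by $1-6\pi E_c/j^2\tk$.

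For a bulk sample ($d=3$), or a film in a perpendicular field ($d=2$), the sum over cooperon Landau levels gives $P_B(t)=(4\pi Dt)^{-d/2}(E_Bt/2)/\sinh(E_Bt/2)$. At short times the integrand of (\ref{main}) behaves as $|k|^2t^{1-d/2}$, so the integral converges there. If $E_B$ and $1/\ts$ are both small compared to $\tk$, we may therefore set $|k|=1$. For $T\ll E_B$ the result is
\begin{equation}
\overline{\Delta^2}=\frac{3E_B}{\pi\nu}\left(\frac{E_B}{4\pi D}\right)^{d/2}F_d\!\left(\frac{1}{E_B\ts}\right),\qquad
F_d(y)=\int_0^\infty\! du\,\frac{1-e^{-yu}}{u^{2+d/2}}\left[1-\frac{u/2}{\sinh(u/2)}\right].
\label{uniform}
\end{equation}
Differentiating twice in $y$, and expanding $1/\sinh(u/2)$ in exponentials, gives
\begin{equation}
-F_2''(y)=\psi(y+\tfrac12)-\ln y\ ,\qquad
-F_3''(y)=-\sqrt\pi\,\big[2\sqrt y+\zeta(\tfrac12,y+\tfrac12)\big]\ ,
\label{wl}
\end{equation}
where $\psi$ and $\zeta$ are the digamma and Hurwitz functions. Integrating with $F_d(0)=0$ and $F_d'(\infty)=0$,
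\begin{align}
F_2(y)&=\int_0^y dx\,\big[x\ln x-x+\tfrac12\ln2\pi-\ln\Gamma(x+\tfrac12)\big]\ ,\nonumber\\
F_3(y)&=\frac{4\sqrt\pi}{3}\,\big[\tfrac25y^{5/2}+\zeta(-\tfrac32,y+\tfrac12)-\zeta(-\tfrac32,\tfrac12)\big]\ .
\label{closed}
\end{align}
Both are linear at small $y$, with $F_2'(0)=\frac12\ln2$ and $F_3'(0)=2\sqrt\pi\,\zeta(-\frac12,\frac12)>0$. For $E_B\ts\gg1$ this gives $\overline{\Delta^2}\propto B^{d/2}/\ts$. The typical $\Delta$ grows as $B^{1/2}$ in a film and as $B^{3/4}$ in the bulk.

The expressions (\ref{wl}) are the magnetoconductance functions of weak localization \cite{hln,kawabata}, from which the laws $\sqrt{\ln B}$ and $B^{1/4}$ were inferred in Ref.~\cite{mw}. The splitting involves their second integrals, because the range of contributing frequencies grows with $E_B$. Since a constant $k$ only multiplies (\ref{uniform}) by $k^2$, the corrected exponents apply to the lowest-order theory as well. For $E_B\gg\tk,1/\ts,T$ they also hold, with $\Delta$ multiplied by the slowly varying factor $1/[2\ln(E_B/\tk)]$.

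A film with strong spin-orbit scattering is sensitive to a wide range of times. Let $E=\max(T,E_B)\ll1/\ts$. For $\ts\ll t\ll1/E$ we have $P_0-P_B=E_B^2t/96\pi D$, so the integral in (\ref{main}) is logarithmic. With $g=4\pi\nu D$,
\begin{equation}
\overline{\Delta^2}=\frac{E_B^2}{8\pi g}\,{\cal L}\ ,\qquad
{\cal L}\simeq\int_{\ts}^{1/E}\frac{dt}{t}\,|k(t)|^2\simeq
\begin{cases}
\ln\dfrac{\min(\tk,1/\ts)}{E}+O(1)\ , & E\ll\tk\ ,\\[12pt]
\dfrac{1}{4\ln(E/\tk)}-\dfrac{1}{4\ln(1/\ts\tk)}\ , & E\gg\tk\ .
\end{cases}
\label{film}
\end{equation}
The weak-coupling times $t\ll1/\tk$ contribute a convergent integral, $\int dt/[4t\ln^2(t\tk)]$. They change the first line only by a bounded amount, however short $\ts$ is. The same is true of the crossover $t\sim1/\tk$, where we have not calculated $\kappa$. The coefficient of the logarithm is therefore independent of the impurity, and for $E_B\ll T\ll\tk\ll1/\ts$ the variance grows as $\ln(\tk/T)$. Isotropic spin relaxation is not essential for (\ref{ring}) or (\ref{film}). It is enough that all three spin components relax, so that only the singlet ladders survive at $t\gg\ts$.

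For $E\ll\tk$ one has $\Delta\ll\tk$. The effective field then polarizes the impurity without visibly splitting the Kondo resonance. To reach $\Delta\sim\tk$ at low temperature one needs $E_B\gg\tk$, and (\ref{film}) still applies there, as the following scaling argument shows. Choose a cutoff $\Lambda$ with $\tk,\Delta\ll\Lambda\ll E_B$. By (\ref{cov}), frequencies below $\Lambda$ contribute at most of order $\Lambda^2\ln(E_B/\Lambda)/g$ to $\overline{\Delta^2}$, which is negligible. The field is thus generated above $\Lambda$, where it is small compared to the running cutoff and accumulates linearly. Below $\Lambda$ there remains an ordinary Kondo model in the static field ${\bf b}+{\bf h}$. Setting $\overline{\Delta^2}=\tk^2$ in the second line of (\ref{film}), with $\ln(1/\ts\tk)\gg\ln g\gg1$, we find that the orbital field suppresses the screening at
\begin{equation}
E_B\simeq\tk\sqrt{16\pi g\ln g}\ ,
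\label{destroy}
\end{equation}
to leading logarithmic accuracy.

To judge the size of these effects we compare with the ordinary Zeeman energy $2\mu_BB$. For a two-dimensional gas of effective mass $m^*$, $\nu=m^*/2\pi$. For a thin free-electron film of thickness $w$ and mean free path $\ell$, $\nu=mk_Fw/2\pi^2$ and $D=v_F\ell/3$. In the two cases (\ref{film}) becomes
\begin{equation}
\frac{\overline{\Delta^2}}{(\mu_BB)^2}=\frac{2g}{\pi}\left(\frac{m}{m^*}\right)^2{\cal L}
\qquad\text{and}\qquad
\frac{\overline{\Delta^2}}{(\mu_BB)^2}=\frac{4\ell}{3w}\,{\cal L}\ .
\label{size}
\end{equation}
The weak-field result of Ref.~\cite{mw} has this form, but with an $\cal L$ that carries the small factor $1/\ln^2(W/\tk)$. It was concluded there that the effect is minor in metals. Below $\tk$ that factor is absent. In a metal film with $\ell\sim w$ and $T,E_B\ll\tk$, the orbital field is comparable to the ordinary Zeeman field, so the polarization varies strongly in size and direction from one impurity to the next. This should be accessible to local probes of the impurity magnetization in the dilute limit. In a two-dimensional semiconductor, (\ref{destroy}) corresponds to $\mu_BB\simeq(m^*/m)\,\tk\sqrt{(\pi\ln g)/g}$, far below the field at which the ordinary Zeeman effect suppresses the screening.

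In summary, we have obtained the orbital Zeeman field of an Anderson impurity in a weakly disordered spin-orbit metal to all orders in the impurity coupling. Screening enhances this field, and below the Kondo temperature the Friedel sum rule makes its variance independent of the impurity parameters. The field dependence is given by the second integral of the weak-localization function. A ring, where the variance is fixed by the Thouless energy, the conductance and the flux alone, offers the most direct test.

\end{document}
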